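# Normal covering numbers of finite simple groups and the Bubboloni–Spiga–Weigel conjecture

Claude

*Autonomous unpublished manuscript*

**Abstract.** The normal covering number $\gamma(G)$ is the least number of proper subgroups whose conjugates cover $G$. Bubboloni, Spiga and Weigel conjectured a description of the families of finite simple groups on which $\gamma$ is bounded. We settle this conjecture: the odd-dimensional orthogonal groups must be added to their list, and the list is then complete. Every other classical simple group of untwisted rank $\ell$ satisfies $\gamma(G)\ge \ell/6-O(1)$, uniformly in the field size. The constant $1/6$ is optimal, since we also prove that $\gamma(\mathrm{PSL}_m(q))=m/6+2$ for all large $m$ divisible by $6$.

## 1. Introduction

Let $G$ be a finite noncyclic group. Besides $\gamma(G)$, we consider the *weak normal covering number* $\gamma_w(G)$, the least number of proper subgroups whose images under $\mathrm{Aut}(G)$ cover $G$. Clearly $\gamma_w(G)\le\gamma(G)$.

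Dye [7] showed that $\gamma(\mathrm{Sp}_{2m}(q))=2$ for $q$ even. Bubboloni, Spiga and Weigel proposed the following, which we quote from the arXiv version of [6, §1.1].

**Conjecture.** There is a function $f$ such that every nonabelian finite simple group $G$ with $\gamma(G)\le c$ has order at most $f(c)$, or is of Lie type of rank at most $f(c)$, or is $\mathrm{Sp}_{2m}(q)$ with $q$ even.

### Previous results

- **Alternating groups.** Bubboloni, Praeger and Spiga [4, 5] proved that $\gamma(A_n)$ grows linearly in $n$. Eberhard and Mellon [8] improved the constants.
- **Linear groups.** Britnell and Maróti [2] proved $m/\pi^2<\gamma(\mathrm{PSL}_m(q))\le (m+1)/2$ for $m>2$. They obtained exact values for special $m$, including those with at most two prime divisors. They also showed that $\liminf_m\gamma(\mathrm{PSL}_m(q))/m$ lies in $[1/\pi^2,1/6]$.
- **Other classical groups.** For unitary and orthogonal groups, and symplectic groups in odd characteristic, the best lower bound I know of in large rank is $\gamma(G)\ge3$ [3, 6].

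### New results

Write $G=\Omega/Z(\Omega)$, where $\Omega$ is one of the following groups.

| Case | $\Omega$ | Dimension $d$ |
|---|---|---|
| $\mathbf L$ | $\mathrm{SL}_m(q)$ | $m$ |
| $\mathbf U$ | $\mathrm{SU}_m(q)$ | $m$ |
| $\mathbf S$ | $\mathrm{Sp}_{2m}(q)$, $q$ odd | $2m$ |
| $\mathbf O^\varepsilon$ | $\Omega^\varepsilon_{2m}(q)$, $\varepsilon=\pm$ | $2m$ |

Throughout, $m_0$ is a sufficiently large absolute constant, which we do not compute. All implied constants are absolute, and in particular independent of $q$.

**Theorem A.** In each of these cases, for all $m\ge m_0$,
$$\frac m6-15\ \le\ \gamma_w(G)\ \le\ \gamma(G)\ \le\ \begin{cases} m/2+O(\sqrt m)&\text{in cases }\mathbf L,\mathbf U,\mathbf S,\mathbf O^+,\\ m+O(\sqrt m)&\text{in case }\mathbf O^-.\end{cases}$$
If $m$ is odd, then also $\gamma_w(G)\ge\varphi(m)/2-13$.

Thus $\gamma(G)\sim m/2$ for prime $m$ in cases $\mathbf L,\mathbf U,\mathbf S,\mathbf O^+$.

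**Theorem B.**

1. If $q$ is odd and $m\ge3$, then $\gamma(\Omega_{2m+1}(q))=3$.
2. The function $\gamma$ is bounded on a family of nonabelian finite simple groups if and only if, for some $R$, all but finitely many members are of Lie type of rank at most $R$ or are isomorphic to some $\Omega_{2m+1}(q)$.

In (2), $q$ may be even, in which case $\Omega_{2m+1}(q)\cong \mathrm{Sp}_{2m}(q)$. The upper bound in (1) is elementary and shows that the conjecture as stated omits a family. The substance is (2), which proves the corrected conjecture.

**Theorem C.** If $m\ge m_0$ and $6\mid m$, then for every $q$,
$$\gamma_w(\mathrm{PSL}_m(q))=\gamma(\mathrm{PSL}_m(q))=\frac m6+2.$$

Hence the constant $1/6$ in Theorem A is optimal, and the lower limit left undetermined in [2] equals $1/6$. We do not determine the best constant separately in cases $\mathbf U,\mathbf S,\mathbf O^\pm$.

Let $\kappa(G)$ be the largest number of conjugacy classes such that any two elements from distinct classes generate $G$. Then $\kappa(G)\le\gamma(G)$. It is asked in [6, §1.3] whether equality holds for all but finitely many simple groups. It does not.

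**Corollary D.** As $m$ runs through the products of the first $k$ primes,
$$\kappa(\mathrm{PSL}_m(q))\le \left(\tfrac34+o(1)\right)\gamma(\mathrm{PSL}_m(q)).$$

### Method

We follow the strategy of [5]. There a covering is tested against permutations with three cycles of coprime lengths. Transitive subgroups contain very few such types, so the problem becomes a covering problem for partitions. Elements with three Singer blocks were used for linear groups in [2].

The main new step is Proposition 4.1. It provides test elements in all the cases above, for every $q$, whose maximal overgroups each record one part of the partition. We then apply an additive lemma of Eberhard and Mellon [8], whose proof we include. The results we cite depend on the classification of finite simple groups.

## 2. Maximal subgroups

Let $V=F^d$ be the natural module, where $F=\mathbb F_{q^2}$ in case $\mathbf U$ and $F=\mathbb F_q$ otherwise. Let $p$ be the characteristic and $Z=Z(\Omega)$. We identify maximal subgroups of $G$ with their preimages in $\Omega$. Logarithms are to base $2$.

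By Aschbacher's theorem ([1]; see [10, Theorem 1.2.1 and Chapter 4]), a maximal subgroup $H$ of $\Omega$ belongs to one of the following classes. We list only the properties we use.

- $\mathcal C_1$: $H$ fixes a proper nonzero subspace. Outside case $\mathbf L$, this subspace is nondegenerate, totally singular or one-dimensional.
- $\mathcal C_2$: $H$ permutes the summands of a decomposition $V=U_1\oplus\dots\oplus U_k$ into $k\ge2$ subspaces of equal dimension. Outside case $\mathbf L$, they are all nondegenerate or all totally singular.
- $\mathcal C_3$: $H$ normalizes a field $E$ with $F\subset E\subset\mathrm{End}_F(V)$ and $[E:F]=r$ prime. In cases $\mathbf S$ and $\mathbf O$, the bilinear form is the trace of an $E$-bilinear or $E$-sesquilinear form, so $E$ is closed under taking adjoints.
- $\mathcal C_4$: $V=A\otimes B$ with $\dim A,\dim B\ge2$, and $H\le \mathrm{GL}(A)\otimes\mathrm{GL}(B)$.
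- $\mathcal C_5$: in a suitable basis, $H\le F^\times\mathrm{GL}_d(F_0)$ for a proper subfield $F_0$ of $F$.
- $\mathcal C_6$: $d=r^k$ with $r$ prime, and $|H/Z|\le r^{2k}|\mathrm{Sp}_{2k}(r)|$.
- $\mathcal C_7$: $d=b^k$ with $b,k\ge2$, and $H/Z\le\mathrm{PGL}_b(F)\wr S_k$.
- $\mathcal C_8$: case $\mathbf L$ holds, and $H$ consists of similarities of a nondegenerate alternating, symmetric or hermitian form. This class is empty in case $\mathbf S$ because $q$ is odd.
- $\mathcal S$: $H/Z$ is almost simple with socle $T$. The covering group of $T$ acts absolutely irreducibly on $V$, and this representation cannot be realized over a proper subfield of $F$.

**Lemma 2.1.** There is an absolute constant $c$ with the following property. If $H$ lies in $\mathcal C_6$, $\mathcal C_7$ or $\mathcal S$, then every element of $H/Z$ has order at most $q^{c\sqrt d\log d}$. The same bound holds for elements of $S_d$.

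*Proof.* By Landau's theorem, elements of $S_d$ have order at most $2^{O(\sqrt{d\log d})}$.

In $\mathcal C_6$ we have $|H/Z|\le d^{2k+3}$ with $k\le\log d$. In $\mathcal C_7$, element orders are at most $k!\,|F|^{bk}$, with $b\le\sqrt d$ and $k\le\log d$. Both bounds suffice.

Let $H\in\mathcal S$. We may ignore finitely many socles $T$. If $T=A_k$ with $k\ge9$, then $k\le d+2$ by [10, Proposition 5.3.7], and Landau's theorem applies.

So let $T$ be of Lie type, with untwisted rank $\ell$ and field parameter $q_1$. It has a faithful projective representation of degree $O(\ell)$ over a field of order at most $q_1^3$, and $|\mathrm{Out}(T)|\le q_1^{O(\ell)}$. Hence elements of $\mathrm{Aut}(T)$ have order at most $q_1^{O(\ell)}$.

If $p\nmid q_1$, the Landazuri–Seitz bounds [10, Theorem 5.3.9] give $q_1^\ell\le d^{O(1)}$, which suffices.

If $p\mid q_1$, we use two facts.

- Liebeck's theorem [10, Theorem 5.2.4] gives $|T|<|F|^{3d}$. A Sylow $p$-subgroup of $T$ has order at least $q_1^{\ell^2/4}$. Hence $\ell^2\log q_1=O(d\log q)$.
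- Write $q_1=p^i$ and $|F|=p^j$. Steinberg's tensor product theorem gives $d\ge 2^{i/j}$; see [10, Proposition 5.4.6 and Remark 5.4.7]. Hence $\log q_1=O(\log d\log q)$.

Multiplying these estimates and taking square roots gives $\ell\log q_1=O(\sqrt{d\log d}\,\log q)$, as required. ∎

**Labels.** For each maximal subgroup, fix a class containing it and a corresponding structure on $V$. We give some maximal subgroups a *label* in $\mathbb Z/m$.

- In case $\mathbf L$, the stabilizer of a $k$-space has label $k$.
- In case $\mathbf U$, the stabilizer of a nondegenerate $k$-space has label $k$, and that of a totally singular $k$-space has label $2k$.
- In cases $\mathbf S$ and $\mathbf O$, the stabilizer of a nondegenerate $2k$-space or of a totally singular $k$-space has label $k$.
- If $m$ is even, a $\mathcal C_2$-subgroup with two summands has label $m/2$.

All other maximal subgroups are *unlabelled*.

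## 3. Test elements

For $e\ge7$, let $\Phi_e^*(q)$ be the largest divisor of $q^e-1$ all of whose prime divisors $s$ satisfy $\mathrm{ord}_s(q)=e$. By Zsigmondy's theorem, $\Phi^*_e(q)>1$. Its prime divisors exceed $e$ and do not divide $q(q^2-1)$.

The cyclotomic value $\Phi_e(q)$ is either $\Phi_e^*(q)$ or $\Phi_e^*(q)$ times a prime divisor of $e$. Also $\Phi_e(q)\ge q^{\varphi(e)}\prod_{k\ge1}(1-2^{-k})$. Therefore
$$\Phi_e^*(q)\ge q^{\varphi(e)}/(4e).\tag{1}$$

Call an integer *large* if it is at least $14$. A **type** is a partition
$$m=a_1+\dots+a_t,\qquad t\in\{2,3\},\qquad a_1<\dots<a_t,$$
subject to two conditions.

- All parts are large, except that in case $\mathbf L$ with $t=3$ we allow any $a_1\ge1$.
- In case $\mathbf O^\varepsilon$, each part carries a sign. The product of the signs is $\varepsilon$, and even parts have sign $-$.

A type is **admissible** if its parts have greatest common divisor $1$, some large part is odd, and, in cases $\mathbf S$ and $\mathbf O$, some part is even.

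If some part is odd, suitable signs always exist: give every part the sign $-$, and change the sign of one odd part if necessary.

Given a type, decompose $V=V_1\oplus\dots\oplus V_t$ into *blocks*, with $\dim V_i=a_id/m$. Outside case $\mathbf L$ the decomposition is orthogonal. In case $\mathbf O$, the quadratic space $V_i$ has the sign of $a_i$.

For each large part $a=a_i$, choose an isometry $g_i$ (in case $\mathbf L$, a linear map) of order $\Phi^*_{e_i}(q)$ that is trivial on the other blocks and acts on $V_i$ as follows.

| Case | $e_i$ | Action on $V_i$ |
|---|---|---|
| $\mathbf L$ | $a$ | irreducible |
| $\mathbf U$, $a$ odd | $2a$ | irreducible |
| $\mathbf U$, $a\equiv0 \pmod 4$ | $a$ | split |
| $\mathbf U$, $a\equiv2\pmod 4$ | $a/2$ | split |
| $\mathbf S$, or $\mathbf O$ with sign $-$ | $2a$ | irreducible |
| $\mathbf O$ with sign $+$ | $a$ | split |

Here *split* means that $V_i=W\oplus W'$, where $W$ and $W'$ are totally singular, invariant and irreducible.

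The irreducible elements exist in the Singer subgroups of order $q^a-1$ in case $\mathbf L$ and $q^a+1$ otherwise [9]. The split elements exist in a Singer subgroup of the Levi factor $\mathrm{GL}(W)$. Each $g_i$ lies in $\Omega$, because its order is coprime to $2(q^2-1)$.

If $a_1$ is not large, let $g_1$ be an irreducible element of $\mathrm{SL}(V_1)$, extended trivially to $V$. For example, take a generator of the norm-one subgroup of $\mathbb F_{q^{a_1}}^\times$.

We call $g=g_1\cdots g_t$ a **test element** of the given type. Its *constituents* are the irreducible blocks and the two halves of each split block.

**Lemma 3.1.**

1. Each $g_i$ is a power of $g$.
2. Let $a_i$ be large and $1\ne h\in\langle g_i\rangle$. The eigenvalues of $h$ on $V_i$, over $\overline F$, are distinct and different from $1$. The minimal $h$-invariant subspaces of $V_i$ are the constituents in $V_i$.
3. Every $g$-invariant subspace is a sum of constituents.
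4. If $m\ge m_0$, the order of $g_tZ$ exceeds the bound of Lemma 2.1.

*Proof.* (1) Distinct large parts give distinct values $e_i$. If $a_1$ is not large, then $|g_1|$ divides $q^{a_1}-1$ and $a_1<e_2,e_3$. So the $g_i$ are commuting elements of pairwise coprime orders.

(2) Let $\lambda$ be an eigenvalue of $h$ on a constituent $W\le V_i$, and let $s$ be a prime dividing its order. From the table, $\mathrm{ord}_s(|F|)=\dim W$. Thus $h$ is irreducible on $W$, and its eigenvalues there are the conjugates of $\lambda$ over $F$.

In a split block, the eigenvalues on $W'$ are the conjugates of $\lambda^{-q}$ in case $\mathbf U$, and of $\lambda^{-1}$ in case $\mathbf O$. A common eigenvalue on $W$ and $W'$ would make $-1$ a power of $q$ modulo $s$, and an odd power in case $\mathbf U$. But if $e_i$ is odd, then $-1$ is not a power of $q$ modulo $s$. If $4\mid e_i$, it is not an odd power.

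(3) By (1) and (2), the constituents are pairwise nonisomorphic irreducible $\langle g\rangle$-modules.

(4) We have $\langle g_t\rangle\cap Z=1$ and $m/6<e_t\le2m$. Since $\varphi(e)\ge e^{3/4}$ for sufficiently large $e$, inequality (1) gives
$$|g_t|\ge q^{(m/6)^{3/4}-\log(8m)}.$$
For $m\ge m_0$, the exponent exceeds $c\sqrt d\log d$. ∎

## 4. Overgroups of test elements

**Proposition 4.1.** Let $m\ge m_0$, and let $g$ be a test element. Outside case $\mathbf L$, assume that its type is admissible. If $H$ is a maximal subgroup of $\Omega$ containing $g$, then one of the following holds.

- **(a)** $H$ has label $\pm a_i$ modulo $m$, for some $i$.
- **(b)** Case $\mathbf L$ holds, $H\in\mathcal C_3$, and the prime $r=[E:F]$ divides every part.
- **(c)** Case $\mathbf L$ holds, $H\in\mathcal C_8$, and every large part is even.

In particular, (a) holds whenever the type is admissible.

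*Proof.* Every $g_i$ lies in $H$. Some large part has an irreducible block: take an odd part in case $\mathbf U$, an even part in case $\mathbf O$, and any large part otherwise.

Lemmas 2.1 and 3.1(4) exclude $\mathcal C_6$, $\mathcal C_7$ and $\mathcal S$. We treat the other classes in turn.

**Class $\mathcal C_1$.** The subspace $U$ fixed by $H$ is a sum of constituents. In case $\mathbf L$ it is therefore a sum of blocks.

In the other cases, $U$ is not one-dimensional. If $U$ is nondegenerate, it is a sum of blocks, since a lone half of a split block would lie in its radical. If $U$ is totally singular, it is the sum of one half of each of some split blocks, and we have just seen that not every block is split.

So the label is always the sum of a nonempty proper subset of the parts. As $t\le3$, it is $a_i$ or $m-a_i$ for some $i$. This gives (a).

**Class $\mathcal C_2$.** By Lemmas 2.1 and 3.1(4), some $1\neq h\in\langle g_t\rangle$ fixes every summand $U_j$. Then
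$$V_t=[V,h]=\bigoplus_j[U_j,h].$$
By Lemma 3.1(2), some $U_j$ contains a constituent $W\le V_t$.

In case $\mathbf L$ we have $\dim W>d/3$, so $k=2$. Since $g$ fixes $W$, it fixes both summands. In the other cases $\dim W>d/6$, so $k\le5$. All prime divisors of $|g|$ then exceed $7$, so again $g$ fixes every summand.

Thus each $U_j$ is a sum of constituents. Outside case $\mathbf L$, the summands are not totally singular, because one of them contains an irreducible block. Hence in all cases each $U_j$ is a sum of blocks.

There are at most three blocks and their dimensions are distinct. So $k=2$ and one summand is a single block. The corresponding part is $m/2$, which gives (a).

**Class $\mathcal C_3$.** Let $a_i$ be large. We first show that $g_i$ centralizes $E$.

Otherwise $g_i$ induces a generator of $\mathrm{Gal}(E/F)$. Then $r$ divides $|g_i|$, so $r\ne p$. Also $g_i$ permutes the $r$ eigenspaces of $E$ on $V\otimes\overline F$ cyclically. It follows that $g_i$ is conjugate to $\zeta g_i$, where $\zeta\in\overline F$ is a primitive $r$th root of unity. This is impossible, because $1$ is the unique repeated eigenvalue of $g_i$.

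By Lemma 3.1(2), $E$ therefore preserves each constituent in $V_i$, so $r$ divides the dimension of that constituent. In cases $\mathbf L$ and $\mathbf U$, it follows that $r$ divides every large part. Since $r\mid m$, it divides every part. This gives (b) in case $\mathbf L$ and contradicts admissibility in case $\mathbf U$.

In cases $\mathbf S$ and $\mathbf O$, we get $r\mid 2a_i$ for all $i$, so $r=2$. No block is split, since halves of split blocks have odd dimension.

The centralizer of $g_i$ in $\mathrm{End}_F(V_i)$ is the field $F[g_i|_{V_i}]$, of order $q^{2a_i}$. The adjoint map sends $g_i$ to $g_i^{-1}=g_i^{q^{a_i}}$, so it acts on this field as $x\mapsto x^{q^{a_i}}$. Restriction to $V_i$ embeds $E\cong\mathbb F_{q^2}$ in this field, compatibly with adjoints.

Thus, for every $i$, the adjoint map is trivial on $E$ if and only if $a_i$ is even. This is a contradiction, because an admissible type has parts of both parities.

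**Class $\mathcal C_4$.** The part $a_{t-1}$ is large. Write $g_{t-1}=x\otimes y$, where $x$ has eigenvalues $\alpha_j$ and $y$ has eigenvalues $\beta_k$, listed with multiplicity.

Suppose that $\alpha_1=\alpha_2$. Then each $\alpha_1\beta_k$ is a repeated eigenvalue of $g_{t-1}$, and so equals $1$. Hence all the $\beta_k$ are equal. Every eigenvalue of $g_{t-1}$ is then repeated, contrary to Lemma 3.1(2).

So the $\alpha_j$ are distinct, and likewise the $\beta_k$. The eigenvalue $1$ then has multiplicity at most $\min(\dim A,\dim B)\le d/2$. But its multiplicity is $d-\dim V_{t-1}>d/2$, a contradiction.

**Class $\mathcal C_5$.** Choose a large part $a_i$ with irreducible block, and write $q=p^\nu$. By Zsigmondy's theorem there is a prime $s$ with $\mathrm{ord}_s(p)=\nu e_i$. It divides $|g_i|$. Let $h\in\langle g_i\rangle$ have order $s$.

Since $s\nmid|F^\times|$, we have $h\in\mathrm{GL}_d(F_0)$. An eigenvalue $\lambda\ne1$ of $h$ generates $\mathbb F_{q^{e_i}}$ over $\mathbb F_p$. This field has degree $\dim V_i$ over $F$, so $\lambda$ has more than $\dim V_i$ conjugates over $F_0$. All of them are eigenvalues of $h$ different from $1$, which is impossible.

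**Class $\mathcal C_8$.** Let $a=a_i$ be large. As $|g_i|$ is coprime to $q-1$, the similarity $g_i$ is an isometry. For a prime $s$ with $\mathrm{ord}_s(q)=a$, consider a power of $g_i$ of order $s$.

If the form is bilinear, the eigenvalues of this power are closed under inversion. So $-1$ is a power of $q$ modulo $s$, and $a$ is even. This gives (c).

If the form is hermitian, write $q=q_0^2$. The eigenvalues are closed under $\lambda\mapsto\lambda^{-q_0}$, so $-1$ is an odd power of $q_0$ modulo $s$. Hence $\mathrm{ord}_s(q_0)\equiv2\pmod4$ for every such $s$.

However, we can choose $s$ with $\mathrm{ord}_s(q_0)=a$ if $a$ is odd, and with $\mathrm{ord}_s(q_0)=2a$ if $a$ is even. In both cases $\mathrm{ord}_s(q)=a$, a contradiction. ∎

## 5. The lower bounds in Theorem A

Call the following triples in $\mathbb Z/m$ **basic**:

- for $m$ odd, the triples $(x,\ x+1,\ -2x-1)$;
- for $m$ even, the triples $(y,\ y',\ -y-y')$ with $y$ odd and $y'-y\in\{2,4,8\}$.

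The next lemma and its proof are due to Eberhard and Mellon [8], apart from a change of sign.

**Lemma 5.1.** If $X\subseteq\mathbb Z/m$ contains no basic triple, then $|X|\le2m/3$.

*Proof.* Let $\chi$ be the indicator function of $X$. For $m$ odd, sum the inequality $\chi(x)+\chi(x+1)+\chi(-2x-1)\le2$ over all $x$.

Let $m$ be even, $x$ odd and $h\in\{2,4\}$. Then
$$\chi(x-h)+\chi(x)+\chi(x+h)+\chi(-2x+h)+\chi(-2x)+\chi(-2x-h)\le4.\tag{2}$$
Indeed, the triples $(x-h,x,-2x+h)$, $(x,x+h,-2x-h)$ and $(x-h,x+h,-2x)$ are basic. None of the six terms occurs in all three, so at least two terms vanish.

If $m\equiv2\pmod4$, summing (2) over odd $x$ gives $3|X|\le2m$.

If $4\mid m$, let $\alpha,\beta,\delta$ count the elements of $X$ that are odd, $2$ modulo $4$ and $0$ modulo $4$, respectively. Summing (2) with $h=2$ and with $h=4$ gives
$$3\alpha+2\beta+4\delta\le2m,\qquad 3\alpha+6\beta\le2m.$$
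Three times the first inequality plus the second gives $12|X|\le8m$. ∎

Now let $m\ge m_0$, and let $H_1,\dots,H_N$ be maximal subgroups whose images under $\mathrm{Aut}(G)$ cover $G$, with $N=\gamma_w(G)$.

Every automorphism of $G$ is induced by a semilinear similarity, possibly composed with the inverse-transpose map in case $\mathbf L$ [10, Theorem 2.1.4]. Such maps send test elements to test elements of the same type. So for each type, some $H_j$ contains a test element of that type.

Let $K\subseteq\mathbb Z/m$ consist of the labels of the $H_j$ and their negatives. At least $|K|/2$ of the $H_j$ are labelled. By Proposition 4.1,
$$\text{every admissible type has a part whose residue lies in }K.\tag{3}$$

Three distinct nonzero residues with sum zero determine a partition of $m$ into three distinct parts. Their representatives in $[1,m-1]$ have sum $m$ or $2m$, and in the second case we replace each representative $a$ by $m-a$. We call this the *associated partition*. If the residues avoid $K$, so do the parts, because $K=-K$.

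Put
$$D=\{-13,\dots,13\}\subset\mathbb Z/m,\qquad D'=\{x:3x\in\{-1,-2\}\}.$$
Then $|D|=27$ and $|D'|\le2$. Let $X$ be the complement of $K\cup D\cup D'$, and suppose that $X$ contains a basic triple.

The entries of this triple are distinct. For $m$ odd this follows from $x\notin D'$. For $m$ even it holds because $y\ne y'$ are odd and the third entry is even. The associated partition has all its parts large and outside $K$.

If $m$ is odd, two of the parts are consecutive integers. If $m$ is even, exactly two parts are odd, and the greatest common divisor of the parts is odd and divides $8$. In both cases the parts have greatest common divisor $1$ and include both parities. After choosing signs in case $\mathbf O$, we obtain an admissible type, contrary to (3).

So Lemma 5.1 applies to $X$. It gives $|K|\ge m/3-29$, and hence $N\ge m/6-15$.

If $m$ is odd, then $(a,m-a)$ gives an admissible type whenever $14\le a<m/2$ and $\gcd(a,m)=1$. By (3), $\pm a\in K$ for each such $a$. Hence $N\ge\varphi(m)/2-13$. ∎

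## 6. The upper bounds in Theorem A

Case $\mathbf L$ is proved in [2]. In the other cases, take representatives of the conjugacy classes of the following proper subgroups of $\Omega$:

1. stabilizers of one-dimensional subspaces;
2. centralizers of irreducible elements;
3. stabilizers of totally singular subspaces of dimension dividing $d$;
4. stabilizers of nonzero nondegenerate subspaces of dimension at most $d/2$, taking only even dimensions in case $\mathbf O$, and only subspaces of minus type in case $\mathbf O^+$.

There are $O(1)$ classes in (1). There are $O(1)$ classes in (2), since these are the Singer subgroups of $\Omega$ [9].

The group $\Omega$ has at most two orbits on totally singular subspaces of a given dimension, and one orbit on nondegenerate subspaces of a given isometry type [10, §4.1]. So (3) contributes $O(\sqrt m)$ classes. Item (4) contributes at most $m/2$ classes, or at most $m$ in case $\mathbf O^-$.

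It remains to show that these subgroups cover $\Omega$. By (1) and (2), we may assume that $g\in\Omega$ is reducible and has no eigenvalue in $F$.

Every $g$-invariant totally isotropic subspace is then totally singular. Indeed, in case $\mathbf O$ with $q$ even, its singular vectors form an invariant subspace of codimension at most one, and codimension one would give an eigenvalue in $F$. Also, in case $\mathbf O$, every invariant nondegenerate subspace has even dimension, since otherwise $g$ has an eigenvalue $\pm1$.

We use the following standard description [11, 12]. On an orthogonally indecomposable summand, such an isometry is cyclic, with minimal polynomial $f^j$ where $f=f^*$, or $(ff^*)^j$ where $f\ne f^*$. Here $f$ is irreducible, and $f^*$ is its reciprocal polynomial (conjugate reciprocal in case $\mathbf U$).

If $V$ is orthogonally indecomposable, a minimal invariant subspace is totally singular. Its dimension $\deg f$ divides $d$, so $g$ is covered by (3).

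If $V$ is orthogonally decomposable, then $g$ is covered by (4), unless case $\mathbf O^+$ holds and every invariant nondegenerate subspace has plus type. In that situation, we show that each indecomposable summand $Y$ has an invariant totally singular subspace of half its dimension.

If $f\ne f^*$, take the $f$-primary component of $Y$. If $f=f^*$, then $M=f(g)^{\lceil j/2\rceil}Y$ is totally singular. Were $j$ odd, $g$ would be irreducible on $(M^\perp\cap Y)/M$. That space would then have minus type [9], and so would $Y$. Thus $j$ is even and $\dim M=\frac12\dim Y$.

Summing over the summands gives an invariant totally singular $m$-space, so $g$ is covered by (3). This completes the proof of Theorem A. ∎

## 7. Proof of Theorem B

(1) Let $q$ be odd. The eigenvalues of an element of $\mathrm{SO}_{2m+1}(q)$ other than $\pm1$ occur in inverse pairs. The eigenvalue $-1$ has even multiplicity, because the determinant is $1$. So $1$ is an eigenvalue.

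Hence every element of $\Omega_{2m+1}(q)$ fixes a one-dimensional subspace. The group has three orbits on such subspaces, according as the quadratic form takes zero, nonzero square or nonsquare values on a spanning vector. So $\gamma\le3$. For $m\ge3$, the classification of simple groups with $\gamma=2$ in [6] shows that $\gamma\ne2$.

(2) Suppose that $\gamma(G)\le C$. If $G=A_n$, then $n=O(C)$ by [4]. There are finitely many sporadic groups, and exceptional groups of Lie type have rank at most $8$. A classical simple group not isomorphic to any $\Omega_{2m+1}(q)$ belongs to one of our cases, and Theorem A gives $m\le\max(m_0,\,6C+90)$.

Conversely, $\gamma(\Omega_{2m+1}(q))\le3$ for $m\ge 3$, by (1) and [7]. In a group of Lie type, every semisimple element lies in a maximal torus. Every other element centralizes a nontrivial unipotent element, and so lies in a proper parabolic subgroup by the Borel–Tits theorem. The numbers of classes of maximal tori and of parabolic subgroups are bounded in terms of the rank. ∎

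## 8. Linear groups

### Proof of Theorem C

Britnell and Maróti [2, Theorem 1.1] proved that
$$\gamma(\mathrm{PSL}_m(q))\le\left(1-\frac1{p_1}\right)\left(1-\frac1{p_2}\right)\frac m2+2,$$
where $p_1<p_2$ are the two smallest prime divisors of $m$. For $6\mid m$, this is $m/6+2$.

For the lower bound, keep $H_1,\dots,H_N$, $K$ and $D$ as in Section 5. Now let $X$ be the full complement of $K$.

**Step 1: at least $m/6$ of the $H_j$ are labelled.** At most $8\cdot313$ residues $u$ satisfy $8u\in\{-156,\dots,156\}$. Since $\varphi(m)\to\infty$, we can choose a unit $u$ modulo $m$ that does not.

Multiply any basic triple by $u$. At most one entry of the resulting triple lies in $D$. Otherwise the third entry would lie in $\{-26,\dots,26\}$. This would give $ku\in\{-39,\dots,39\}$ for some $k\in\{2,4,8\}$, contrary to the choice of $u$. The three entries are also distinct, they generate $\mathbb Z/m$, and exactly two of them are odd.

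If no entry is zero, the associated partition has at least two large parts, one of which is odd. So it is an admissible type. If an entry is zero, it is the even one, and the other two give an admissible type with two large odd parts.

By (3), the triple is therefore not contained in $X$. Lemma 5.1, applied to $u^{-1}X$, gives $|K|\ge m/3$. This proves Step 1.

If at least two of the $H_j$ are unlabelled, we conclude that $N\ge m/6+2$.

**Step 2: the case of at most one unlabelled subgroup.** By Proposition 4.1, there is then a prime $r\mid m$ with the following property:

> If all parts of a type are large and lie outside $K$, then all of them are divisible by $r$.

Here $r=[E:F]$ if the unlabelled subgroup exists and lies in $\mathcal C_3$, and $r=2$ otherwise.

Suppose that $|X|>m/2+30$. Choose $x\in X\setminus D$ not divisible by $r$. At least $2|X|-m>60$ residues $y$ satisfy both $y\in X$ and $z:=-x-y\in X$.

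At most $54$ of these have $y\in D$ or $z\in D$. At most $4$ make two of $x,y,z$ equal. For any remaining $y$, the associated partition contradicts the displayed property.

Thus $|K|\ge m/2-30$, and $N\ge m/4-15>m/6+2$. ∎

### Proof of Corollary D

Let $m$ be even. Choose elements of $\mathrm{SL}_m(q)$ representing $\kappa=\kappa(\mathrm{PSL}_m(q))$ classes as in the definition of $\kappa$.

The *degrees* of such an element $g$ are the degrees of the irreducible factors of its characteristic polynomial, counted with multiplicity. The dimensions of its invariant subspaces are exactly the subset sums of its degrees. Let $\Delta(g)$ be the set of these dimensions in $[1,m/2]$.

The sets $\Delta(g)$ are pairwise disjoint, since otherwise two of the chosen elements have conjugates fixing a common subspace.

Let $r$ be a prime dividing $m$. Elements with all degrees divisible by $r$ lie in a single conjugacy class of field extension subgroups [2, Section 2]. So at most one chosen element has this property for each $r$. Also, at most $\varphi(m)/2$ of the sets $\Delta(g)$ contain an integer coprime to $m$.

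Let $g$ be any remaining element. We claim that $\Delta(g)$ contains two odd integers. The degrees of $g$ have greatest common divisor $1$, so some degree $k$ is odd.

Suppose that $k$ and $m-k$ are the only odd subset sums. Then every other odd degree is $k$ or $m-k$, and every even degree is $m-2k$. Thus $\gcd(k,m)$ divides every degree, and so equals $1$. This contradicts the choice of $g$, and the claim follows.

There are at most $m/4+1$ odd integers in $[1,m/2]$. Writing $\omega(m)$ for the number of prime divisors of $m$, we obtain
$$\kappa\le \frac m8+\frac{\varphi(m)}2+\omega(m)+1.$$
For products of the first $k$ primes, $\varphi(m)/m\to0$. So $\kappa\le(1/8+o(1))m$, whereas $\gamma=m/6+2$ by Theorem C. ∎
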